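# The asymptotic velocity of a one-dimensional quantum walk is the reciprocal density of states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suzuki proved that a coined quantum walk on $\mathbb Z$ has an asymptotic velocity if its coin converges at rate $|x|^{-1-\epsilon}$ and it has no singular continuous spectrum. We replace the decay hypothesis by a necessary and sufficient condition. For an arbitrary coin, the asymptotic velocity exists on the absolutely continuous subspace if and only if the density of states exists on each half-line to which absolutely continuous states escape. The speed is the reciprocal of that density. We also remove the spectral hypothesis for coins converging at rate $O(1/|x|)$, and more generally when the squared $\ell^2$ tail of the perturbation is $O(1/n)$. This fails when the tail is $O(n^{-1}\log^4 n)$. Finally, absolutely continuous spectrum always implies ballistic motion, without time averaging.

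## 1. Introduction

Let $\mathcal H=\ell^2(\mathbb Z;\mathbb C^2)$ and $U=SC$, where
$$(S\Psi)(x)=\begin{pmatrix}\Psi^{(0)}(x+1)\\ \Psi^{(1)}(x-1)\end{pmatrix},\qquad (C\Psi)(x)=C(x)\Psi(x),\qquad C(x)=\begin{pmatrix}a_x&b_x\\c_x&d_x\end{pmatrix}\in U(2).$$
Let $\hat x$ be the position operator and $\hat x(t)=U^{-t}\hat xU^t$. For a unit initial state $\Psi$, the position $X_t$ has law $\mathbb P(X_t=x)=\|(U^t\Psi)(x)\|^2$.

Let $m$ be normalized Lebesgue measure on $\mathbb T=\mathbb R/2\pi\mathbb Z$. Write $U=\int e^{i\theta}dE(\theta)$, $g(U)=\int g\,dE$ for functions $g$ on $\mathbb T$, and $\mu_\psi=\|E(\cdot)\psi\|^2$. The spectral subspaces are $\mathcal H_{\rm p},\mathcal H_{\rm sc},\mathcal H_{\rm ac}$, with projections $\Pi_{\rm p},\Pi_{\rm sc},\Pi_{\rm ac}$.

### Previous results

For constant coins, $X_t/t$ converges in law by Konno [Ko] and Grimmett–Janson–Scudo [GJS]. Periodic coins are treated in [AVWW, DFO]. Suzuki [Su] proved that
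$$\operatorname*{s-lim}_{t\to\infty}e^{i\xi\hat x(t)/t}=\Pi_{\rm p}+e^{i\xi\hat v}\Pi_{\rm ac},\qquad\xi\in\mathbb R,\tag{1}$$
for a self-adjoint operator $\hat v$. He assumed $\|C(x)-C_0\|=O(|x|^{-1-\epsilon})$, a regularity condition on Bloch eigenvectors, and $\Pi_{\rm sc}=0$.

Under such short-range decay, $\Pi_{\rm sc}=0$ follows from Mourre theory [ABJ, RST]. Richard, Suzuki and Tiedra de Aldecoa [RST] also allowed different limits at $\pm\infty$. Wada [W] proved (1) for certain long-range phase perturbations that are gauge equivalent to short-range ones. Maeda, Suzuki and Wada [MSW] proved $\Pi_{\rm sc}=0$ for a class of long-range coins of bounded variation, leaving the weak limit theorem for later work.

For self-adjoint operators, asymptotic velocities are known for certain limit-periodic and quasi-periodic models [F, GK, HG]. Whether absolutely continuous spectrum of a one-dimensional Schrödinger operator forces ballistic transport without time averaging is Open Question 4 in [DMY].

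### New results

For an arbitrary coin, define
$$\mathcal H_\pm=\{\psi\in\mathcal H_{\rm ac}:\ \|1_{\pm\hat x\le0}U^t\psi\|\to0\text{ as }t\to+\infty\}.$$
These subspaces reduce $U$, and $\mathcal H_{\rm ac}=\mathcal H_+\oplus\mathcal H_-$ (see §2). Let $P_\pm$ be the corresponding projections. Define probability measures on $\mathbb T$ by
$$\nu_n^\pm=\frac1{2n}\operatorname{Tr}\big(1_{1\le\pm\hat x\le n}E(\cdot)\big).$$
If $\nu_n^\pm$ converges weakly, its limit is the *density of states* on that half-line. We then write $\rho_\pm$ for the density of its absolutely continuous part with respect to $m$.

**Theorem 1.** *Let the coin be arbitrary, and fix a sign with $\mathcal H_\pm\ne\{0\}$. The following are equivalent.*

1. *$\nu_n^\pm$ converges weakly.*
2. *$e^{i\xi\hat x(t)/t}\psi$ converges for all $\psi\in\mathcal H_\pm$ and $\xi\in\mathbb R$.*
3. *$X_t/t$ converges in law for every initial state in $\mathcal H_\pm$.*

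*In that case, for every $\psi\in\mathcal H_\pm$ we have $1\le\rho_\pm<\infty$ $\mu_\psi$-a.e., and the limit in 2 is $e^{\pm i\xi v_\pm(U)}\psi$, where $v_\pm=1/\rho_\pm$.*

**Corollary 2.** *Suppose $\nu_n^\pm$ converges for each sign with $\mathcal H_\pm\neq\{0\}$. Put*
$$\hat v=v_+(U)P_+-v_-(U)P_-,\tag{2}$$
*omitting a term if its projection is zero. Then (1) holds on $\mathcal H_{\rm p}\oplus\mathcal H_{\rm ac}$. For initial states $\Psi$ in this space, the law of $X_t/t$ converges to*
$$\|\Pi_{\rm p}\Psi\|^2\delta_0+(v_+)_*\mu_{P_+\Psi}+(-v_-)_*\mu_{P_-\Psi}.$$
*The hypothesis holds whenever*
$$\frac1n\sum_{1\le\pm x\le n}\|C(x)-C_\pm(x)\|\to0,$$
*where each $C_\pm(\cdot)$ is constant, periodic, almost periodic, or a typical realization of a stationary ergodic process. If $C_\pm$ is constant, with upper left entry $a$ and determinant $e^{2i\vartheta}$, then*
$$v_\pm(\theta)=\frac{\sqrt{|a|^2-\cos^2(\theta-\vartheta)}}{|\sin(\theta-\vartheta)|}.\tag{3}$$

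Thus Suzuki's theorem holds if $C(x)\to C_0$ with no rate at all. Combined with [MSW], the corollary gives (1) for their whole class.

The next two theorems concern the hypothesis $\Pi_{\rm sc}=0$.

**Theorem 3.** *Suppose there are $C_\pm\in U(2)$ with*
$$\sum_{\pm x\ge n}\|C(x)-C_\pm\|^2=O(1/n).\tag{4}$$
*This holds, for example, if $\|C(x)-C_\pm\|=O(1/|x|)$ as $x\to\pm\infty$. Then, with no spectral assumption and with $\hat v$ given by (2) and (3),*
$$\operatorname*{s-lim}_{t\to\infty}e^{i\xi\hat x(t)/t}=(1-\Pi_{\rm ac})+e^{i\xi\hat v}\Pi_{\rm ac}\quad\text{on all of }\mathcal H.$$

**Theorem 4.** *There are a coin with $\sum_{|x|\ge n}\|C(x)-I\|^2=O(n^{-1}\log^4n)$ and an initial state supported at one site such that $X_t/t$ does not converge in law.*

So (4) is sharp up to a logarithmic factor, and $\mathcal H_{\rm sc}$ cannot be included in Corollary 2. The last result answers the quantum-walk analogue of the question in [DMY], in the sense of lower bounds on moments.

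**Theorem 5.** *For every coin and every initial state $\Psi$,*
$$\lim_{\epsilon\downarrow0}\ \liminf_{t\to\infty}\mathbb P(|X_t|>\epsilon t)\ge\|\Pi_{\rm ac}\Psi\|^2.$$
*In particular, if $\Pi_{\rm ac}\Psi\ne0$, then $\liminf_t t^{-p}\,\mathbb E|X_t|^p>0$ for all $p>0$.*

### Method and credit

The proof of Theorem 1 makes no comparison with a translation-invariant walk. We show that a wave of quasi-energy $\theta$ needs time at least $n\rho(\theta)$ to travel distance $n$ (§3). We then show that the total time it spends within distance $n$ is no larger than this forces (§4). Together these bounds determine the exit time.

The splitting $\mathcal H_+\oplus\mathcal H_-$ follows Davies–Simon [DS]. Section 3 uses the ideas of the Thouless formula, Combes–Thomas estimates and Helffer–Sjöstrand almost analytic extensions. Matching a pointwise bound against a weak limit parallels Simon's treatment of Christoffel–Darboux kernels [Si2]. Section 6 uses Khrushchev's formula [Kh] and a local sum rule in the spirit of Killip [Kil]. The rate $1/|x|$ is known to be critical for related spectral questions [Kis, D]. The inverse spectral construction in §7 is inspired by Denisov–Kupin [DK].

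## 2. Preliminaries

We abbreviate $1_{\hat x>n}$ to $1_{>n}$, and similarly for other conditions. Reflecting $x\mapsto-x$ and exchanging the two components interchanges the half-lines, so we treat only the right one. Throughout,
$$z=e^{-y-i\theta},\qquad y>0.$$

Use the orthonormal basis $r_x=\delta_x\otimes\binom01$, $l_x=\delta_{x-1}\otimes\binom10$. Then
$$Ur_x=b_xl_x+d_xr_{x+1},\qquad Ul_{x+1}=a_xl_x+c_xr_{x+1}.$$
Put $\mathcal V_n=\operatorname{span}\{r_x,l_x:1\le x\le n\}$ and $\Delta_x=\det C(x)$.

**Locality.** The operator $U^k$ moves supports by at most $|k|$. In particular, $\|1_{|\hat x|>2t}U^t\psi\|\to0$ for all $\psi$. If $U_\sharp=SC_\sharp$ is another walk and $e$ is a unit vector at site $x$, telescoping gives
$$\|(U^k-U_\sharp^k)e\|\le|k|\max_{|j-x|\le|k|}\|C(j)-C_\sharp(j)\|.\tag{5}$$
For $k\geq 0$ and $A\subset\mathbb Z$, the same bound holds for the contractions $U1_A$ and $U_\sharp1_A$.

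**Reduction to a half-line.** Let $U'$ be the walk obtained by replacing $C(0)$ with $\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}$. The space $\mathcal K=\overline{\bigcup_n\mathcal V_n}$ reduces $U'$. Let $W=U'|_{\mathcal K}$, with spectral measure $E_W$.

Wave operators exist and are complete for unitaries with trace class difference [Su, §3]. Hence $\Omega=\operatorname{s-lim}U'^{-t}U^t\Pi_{\rm ac}$ is a unitary intertwiner from $\mathcal H_{\rm ac}(U)$ onto $\mathcal H_{\rm ac}(U')$. Absolutely continuous states tend weakly to zero, and the projection onto $\mathcal K$ differs from $1_{>0}$ by rank one. It follows that
$$\mathcal H_+=\Omega^*\mathcal H_{\rm ac}(W),\qquad \mathcal H_-=\Omega^*\big(\mathcal H_{\rm ac}(U')\cap\mathcal K^\perp\big).$$
This proves the splitting stated in §1. For $\psi\in\mathcal H_+$, the vectors $\psi$ and $\Omega\psi$ have the same spectral measure, and
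$$\|U^t\psi-W^t\Omega\psi\|\to0.\tag{6}$$

If $a_x=0$ for infinitely many $x>0$, then $W$ is a direct sum of finite matrices and $\mathcal H_+=\{0\}$. Moving the origin changes neither $\mathcal H_+$ nor the limit points of $\nu_n^+$. So **in §§3–4 we assume $a_x\ne0$ for all $x\ge1$.**

**Lemma 6.** *Let $\eta$ be real, bounded and Lipschitz, let $n_k\to\infty$, and let $t_k\in\mathbb Z$. Every weak limit point of $U^{-t_k}\eta(\hat x/n_k)U^{t_k}$ commutes with $U$ and with its spectral projections. The same holds for $W$.*

*Proof.* By locality, $\|[U,\eta(\hat x/n)]\|=O(1/n)$. ∎

**Lemma 7.** *Let $I\subset\mathbb T$ be open, let $g\in C_c^\infty(I)$ be real, and let $y_0>0$. Put*
$$G(\theta,y)=\sum_{j=0}^4g^{(j)}(\theta)\frac{(-iy)^j}{j!}.$$
*Let $H$ be Hilbert-space valued and holomorphic in $z$ near $\{\theta\in I,\ 0<y\le y_0\}$. Suppose $\|H\|\le Ay^{-4}e^{-\lambda y}$ there, with $\lambda\geq0$. Then*
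$$\Big\|\int GH\,dm(\theta)\Big\|\le\frac{K(g,y_0)\,A}{1+\lambda},\qquad 0<y\le y_0.$$
*The same holds for antiholomorphic $H$, with $\bar G$ in place of $G$. If $H$ is scalar and bounded, its boundary values satisfy $|\int gH\,dm|\le K(g,y_0)A$.*

*Proof.* We have $\partial_yH=-i\partial_\theta H$ and $(\partial_y+i\partial_\theta)G=ig^{(5)}y^4/24$. Integration by parts gives
$$\partial_y\int GH\,dm=\frac{iy^4}{24}\int g^{(5)}H\,dm.$$
Integrate from $y$ to $y_0$. The antiholomorphic case is symmetric. For the last assertion, let $y\downarrow0$. ∎

## 3. A speed limit

In §§3–4, $n$ runs through a sequence tending to infinity along which $\nu_n^+\to\nu$ weakly. Let $\rho$ be the density of the absolutely continuous part of $\nu$. Set
$$M(z)=\int\frac{1+ze^{i\varphi}}{1-ze^{i\varphi}}\,d\nu(\varphi),\qquad \tau(\theta)=\sup_{y>0}|M(e^{-y-i\theta})|.$$
For a.e. $\theta$, the radial limit $M_*(\theta)$ exists and is finite, and
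$$\rho=\operatorname{Re}M_*\le|M_*|\le\tau.\tag{7}$$
Also $\tau\ge M(0)=1$.

For $u=\sum(R_xr_x+L_xl_x)$, the equation $u=zUu$ consists of the relations
$$\binom{L_x}{R_{x+1}}=zC(x)\binom{L_{x+1}}{R_x}.\tag{$\mathrm E_x$}$$
By unitarity of $C(x)$, relation $(\mathrm E_x)$ implies that the flux $J_x=|R_x|^2-|L_x|^2$ satisfies
$$J_x-J_{x+1}=(1-|z|^2)(|R_x|^2+|L_{x+1}|^2).\tag{8}$$
For $a_x\ne0$, relation $(\mathrm E_x)$ is equivalent to
$$\binom{R_{x+1}}{L_{x+1}}=T_x(z)\binom{R_x}{L_x},\qquad T_x(z)=\frac1{a_x}\begin{pmatrix}z\Delta_x&c_x\\-b_x&1/z\end{pmatrix}.$$
Direct computation gives
$$|\det T_x|=|d_x/a_x|=1,\qquad \sigma\,\overline{T_x(1/\bar z)}\,\sigma=(a_x/d_x)\,T_x(z).\tag{9}$$

Let $(R_x,L_x)=(p_x,q_x)$, $x\geq1$, be the solution with $(p_1,q_1)=(0,1)$. Put
$$\gamma_n(\theta,y)=\tfrac1n\log|q_{n+1}(z)|.$$

**Lemma 8.** *We have $|p_{n+1}|\le|z||q_{n+1}|$, and*
$$\gamma_n(\theta,y)\ge y\,|\nabla\gamma_n(\theta,y_0)|\qquad(0<y\le y_0).$$
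*For each $y_0>0$, $|\nabla\gamma_n(\theta,y_0)|\to|M(e^{-y_0-i\theta})|$ uniformly in $\theta$.*

*Proof.* By $(\mathrm E_x)$ and induction,
$$|z|^2|q_{x+1}|^2-|p_{x+1}|^2=|q_x|^2-|z|^2|p_x|^2\ge|q_x|^2-|p_x|^2\ge1.$$
This proves the first claim and shows that $\gamma_n$ is positive and harmonic in the half-plane $y>0$. Harnack's inequality gives $|\nabla\gamma_n|\le\gamma_n/y$. Hence $\gamma_n/y$ is nonincreasing in $y$, and
$$\gamma_n(\theta,y)/y\ge\gamma_n(\theta,y_0)/y_0\ge|\nabla\gamma_n(\theta,y_0)|.$$

Let $A_n$ be the contraction $U1_{[1,n]}$ on $\mathcal V_{n+1}$. Then
$$(1-zA_n)\sum_{x=1}^{n+1}(p_xr_x+q_xl_x)=q_{n+1}l_{n+1}.$$
In the matrix $1-zA_n$, delete row $l_{n+1}$ and column $l_1$. Order the remaining rows as $r_1,l_1,r_2,\dots,l_n,r_{n+1}$ and the columns as $r_1,l_2,r_2,\dots,l_{n+1},r_{n+1}$. The result is lower triangular with diagonal $1,-za_1,1,\dots,-za_n,1$. Since $q_1=1$, Cramer's rule gives
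$$|q_{n+1}(z)|=\frac{|\det(1-zA_n)|}{|z|^n|a_1\cdots a_n|}.$$
Differentiating the logarithm, we obtain
$$|\nabla\gamma_n|=\Big|1+\frac1n\sum_{k\ge1}z^k\operatorname{Tr}A_n^k\Big|.$$
By locality, $\operatorname{Tr}A_n^k=2n\int e^{ik\varphi}d\nu_n^+(\varphi)+O(k)$, with an absolute constant. Since $M(z)=1+2\sum_{k\ge1}z^k\int e^{ik\varphi}d\nu$, the last claim follows. ∎

**Lemma 9.** *Let $\phi\in\mathcal K$ be finitely supported and let $y_0>0$. If $u$ is either $(1-zW)^{-1}\phi$ or $(1-\bar zW^{-1})^{-1}\phi$, then for all large $n$,*
$$\|1_{>n}u\|\le K(\phi,y_0)\,y^{-4}e^{-n\gamma_n(\theta,y)}\qquad(0<y\le y_0).$$

*Proof.* In both cases $\|u\|\lesssim1/y$. In the first case, $u$ satisfies $(\mathrm E_x)$ for $x\ge x_0=x_0(\phi)$. For $n\ge x_0$, summing (8) over $x>n$ gives
$$|L_{n+1}|\le|R_{n+1}|,\qquad \sum_{x>n}(|R_x|^2+|L_x|^2)\lesssim y^{-1}|R_{n+1}|^2.$$
By (9), $|R_xq_x-L_xp_x|$ is constant for $x\ge x_0$. At $x_0$ it is $O(1/y)$. At $n+1$ it is at least $(1-|z|)|R_{n+1}||q_{n+1}|$, by Lemma 8. Therefore
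$$\Big(\sum_{x>n}(|R_x|^2+|L_x|^2)\Big)^{1/2}\lesssim y^{-5/2}e^{-n\gamma_n}.$$

In the second case, $u$ satisfies $(\mathrm E_x)$ with parameter $1/\bar z$ for large $x$. By (9), there are unimodular constants $\omega_x$ such that $\omega_x(\bar L_x,\bar R_x)$ satisfies the recursion with parameter $z$. The same estimate applies to this sequence. ∎

**Proposition 10.** *If $\alpha\ge0$ and $\psi\in\operatorname{Ran}E_W(\{\tau>\alpha\})$, then*
$$\sup_{|t|\le\alpha n}\|1_{>n}W^t\psi\|\to0.$$

*Proof.* The set $\{\tau>\alpha\}$ is the union of the open sets $\{\theta:|M(e^{-y_0-i\theta})|>\kappa\}$ over $y_0>0$ and $\kappa>\alpha$. By a partition of unity and density, we may assume that $\psi=g(W)\phi$. Here $\phi$ is finitely supported, and $g$ is real, smooth and compactly supported in one of these sets.

By Lemma 8, for large $n$ we have $\gamma_n(\theta,y)\ge\kappa y$ for $\theta$ near $\operatorname{supp}g$ and $0<y\le y_0$. Writing $g=\sum g_ke^{ik\theta}$, we have
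$$1_{>n}W^t\psi=\sum_{s\in\mathbb Z}g_{s-t}1_{>n}W^s\phi.\tag{10}$$
The term $s=0$ vanishes for large $n$.

Let $H=z^{-t}1_{>n}(1-zW)^{-1}\phi$. For $|t|\le\alpha n$, Lemma 9 gives $\|H\|\lesssim y^{-4}e^{-(\kappa-\alpha)ny}$. Expanding the resolvent and using the rapid decay of $g_k$, we see that $\int GH\,dm$ tends, as $y\downarrow0$, to the part of (10) with $s\ge0$. By Lemma 7 this part is $O(1/n)$, uniformly in $|t|\le\alpha n$.

The antiholomorphic function $\bar z^{\,t}1_{>n}(1-\bar zW^{-1})^{-1}\phi$ gives the same bound for the part with $s\le0$. ∎

## 4. Sojourn times and exit times

**Lemma 11.** *If $F\subset\mathbb T$ is compact and $\phi\in\mathcal K$ has $W$-spectral measure $1_Fm$, then*
$$\limsup_n\frac1{2n}\sum_{t\in\mathbb Z}\|1_{\le n}W^t\phi\|^2\le\nu(F).$$

*Proof.* The cyclic subspace of $\phi$ lies in $\operatorname{Ran}E_W(F)$. It is isometric to $L^2(F,m)$, with $W^t\phi$ corresponding to $e^{it\theta}$. Parseval's identity therefore gives $\sum_t|\langle e,W^t\phi\rangle|^2\le\|E_W(F)e\|^2$ for all $e\in\mathcal K$. Summing over basis vectors,
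$$\sum_t\|1_{\le n}W^t\phi\|^2\le\operatorname{Tr}_{\mathcal K}\big(1_{\le n}E_W(F)\big).$$
The diagonal entries of $W^k$ and $U^k$ agree at sites $x>|k|$. Hence $(2n)^{-1}\operatorname{Tr}_{\mathcal K}(1_{\le n}E_W(\cdot))\to\nu$ weakly. Since $F$ is closed, the portmanteau theorem finishes the proof. ∎

**Proposition 12.** *Suppose $n_k\to\infty$ and $\nu^+_{n_k}\to\nu$, and let $\psi\in\mathcal H_+$. Then*
$$1\le\rho=\tau=M_*<\infty\qquad\mu_\psi\text{-a.e.}\tag{11}$$
*Moreover, let $t_k$ be integers with $t_k/n_k\to s\in(0,\infty)$.*

*(a) If $\rho>s$ $\mu_\psi$-a.e., then $\|1_{>n_k}U^{t_k}\psi\|\to0$.*

*(b) If $\rho<s$ $\mu_\psi$-a.e., then $\|1_{\le(1-\delta)n_k}U^{t_k}\psi\|\to0$ for every $\delta\in(0,1)$.*

*Proof.* By (6) we may replace $U$ by $W$ and take $\psi\in\mathcal H_{\rm ac}(W)$. Write $\mu_\psi=wm$ and $\Sigma=\{w>0\}$. After removing a null set from $\Sigma$, we may assume that (7) holds on $\Sigma$ and that the singular part of $\nu$ gives $\Sigma$ no mass.

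For Borel $F\subset\Sigma$, put $\phi_F=(1_Fw^{-1/2})(W)\psi$. This vector has spectral measure $1_Fm$. The vectors $\phi_\Sigma$ and $\psi$ generate the same cyclic subspace.

Let $F\subset\Sigma\cap\{\tau>\alpha\}$ be compact. By Proposition 10, the times $|t|\le\alpha n$ contribute $\alpha\,m(F)+o(1)$ to the normalized sum in Lemma 11 for $\phi_F$. Hence
$$0\le\limsup_k\frac1{2n_k}\sum_{|t|>\alpha n_k}\|1_{\le n_k}W^t\phi_F\|^2\le\int_F(\rho-\alpha)\,dm.\tag{12}$$
It follows that $\Sigma\cap\{\rho<\alpha<\tau\}$ is null for every rational $\alpha>0$. Together with (7), this proves (11).

For (a), by density we may assume that $\rho>\alpha$ $\mu_\psi$-a.e. for some $\alpha>s$. Then Proposition 10 applies.

For (b), choose a Lipschitz function $\eta$ with $1_{(-\infty,1-\delta]}\le\eta\le1_{(-\infty,1-\delta/2]}$. Let $B\ge0$ be any weak limit point of $W^{-t_k}\eta(\hat x/n_k)W^{t_k}$. It suffices to show that $B\psi=0$.

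Let $0\le\alpha<s$ and $\epsilon>0$, and let $F\subset\Sigma\cap\{\alpha<\rho\le\alpha+\epsilon\}$ be compact. For each integer $t\in[t_k,t_k+\delta n_k/2]$, locality gives
$$\|1_{\le(1-\delta/2)n_k}W^{t_k}\phi_F\|\le\|1_{\le n_k}W^t\phi_F\|.$$
There are at least $\delta n_k/2$ such $t$, and for large $k$ they all exceed $\alpha n_k$. So (12) yields
$$\langle\phi_F,B\phi_F\rangle\le\frac{4\epsilon}\delta\,m(F).$$

By Lemma 6, $B$ commutes with $E_W$. The left side therefore equals $\langle\phi_\Sigma,BE_W(F)\phi_\Sigma\rangle$, which is a finite, positive, absolutely continuous measure in $F$. Using inner regularity and summing over the values $\alpha=0,\epsilon,2\epsilon,\dots$ below $s$, we get $\langle\phi_\Sigma,B\phi_\Sigma\rangle\le4\epsilon/\delta$.

Since $\epsilon$ is arbitrary, $B\phi_\Sigma=0$. Thus $B$ vanishes on the cyclic subspace of $\phi_\Sigma$, which contains $\psi$. ∎

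## 5. Proofs of Theorem 1, Corollary 2 and Theorem 5

**Proof of Theorem 1.** *1 implies 2.* Let $\psi\in\mathcal H_+$. The bounds on $\rho_+$ are (11). We claim that
$$U^{-t}1_{>ut}U^t\psi\to E(\{v_+>u\})\psi\tag{13}$$
whenever $\mu_\psi(\{v_+=u\})=0$. This excludes only countably many $u$.

For $u\le0$, (13) follows from the definition of $\mathcal H_+$. Let $u>0$. On the spectral subspace $\{v_+<u\}$, apply Proposition 12(a) with $n=\lfloor ut\rfloor$. On the subspace $\{v_+>u'\}$ with $u'>u$, apply Proposition 12(b) with $n=\lfloor u't\rfloor$ and $(1-\delta)u'>u$. Letting $u'\downarrow u$ proves (13).

For $f\in C_c^1(\mathbb R)$ we have $f(\lambda)=\int f'(u)1_{\lambda>u}\,du$. By (13) and dominated convergence,
$$f(\hat x(t)/t)\psi\to f(v_+(U))\psi.$$
Choose $f(\lambda)=e^{i\xi\lambda}$ on $[-2,2]$. By locality, this proves 2 with the stated limit.

*2 implies 3.* The characteristic functions of $X_t/t$ converge, and the laws are tight by locality.

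*3 implies 1.* Suppose $\nu^+_{n_k}\to\nu$ and $\nu^+_{n_k'}\to\nu'\ne\nu$. Let $\rho,M$ and $\rho',M'$ be the associated functions, and fix $0\ne\psi\in\mathcal H_+$.

Suppose that $\rho=\rho'$ $\mu_\psi$-a.e. By (11), the bounded holomorphic functions $1/(1+M)$ and $1/(1+M')$ then have equal boundary values on a set of positive measure. They must coincide, which contradicts $\nu\ne\nu'$.

So, after exchanging $\nu$ and $\nu'$ if necessary, there are $0<s<s'$ with
$$E(\{\rho<s,\ \rho'>s'\})\psi\ne0.$$
Normalize this vector and take it as the initial state. By Proposition 12(b) along $t=\lfloor sn_k\rfloor$, a limit law of $X_t/t$ would be supported in $[1/s,\infty)$. By Proposition 12(a) along $t=\lfloor s'n_k'\rfloor$, it would be supported in $(-\infty,1/s']$. These sets are disjoint, so 3 fails. ∎

**Proof of Corollary 2.** For an eigenvector $\psi$,
$$\|(e^{i\xi\hat x(t)/t}-1)\psi\|=\|(e^{i\xi\hat x/t}-1)\psi\|\to0,$$
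as in [Su]. Together with Theorem 1, this gives (1) on $\mathcal H_{\rm p}\oplus\mathcal H_{\rm ac}$, and hence the limit law.

The $k$-th moment of $\nu_n^+$ is a Cesàro mean over $x$ of a fixed continuous function of $C(x-|k|),\dots,C(x+|k|)$. Such means converge for almost periodic coins. For stationary ergodic coins they converge almost surely, by Birkhoff's theorem. By (5), a perturbation tending to zero in Cesàro mean does not change their limits.

For a constant coin $C_0$, the eigenvalues $e^{i\theta}$ of $\operatorname{diag}(e^{ik},e^{-ik})C_0$ satisfy $\cos(\theta-\vartheta)=|a|\cos(k+k_0)$ for a constant $k_0$. The density of states is the average of the images of $dk/2\pi$ under the two branches. Each $\theta$ with $|\cos(\theta-\vartheta)|<|a|$ has two preimages, so $\rho=|dk/d\theta|$ there. Elsewhere $\rho=0$ a.e. This gives (3). ∎

**Proof of Theorem 5.** Let $\psi\in\mathcal H_+$ and $\epsilon>0$. Given any $t_k\to\infty$, put $n_k=\lceil2\epsilon t_k\rceil$ and pass to a subsequence along which $\nu^+_{n_k}$ converges. Since $\int\rho\,dm\le1$, we have $m(\{\rho\ge1/(2\epsilon)\})\le2\epsilon$. Apply Proposition 12(b) with $\delta=1/2$ on the complement of this set. We obtain
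$$\limsup_{t\to\infty}\|1_{\le\epsilon t}U^t\psi\|^2\le\sup_{m(F)\le2\epsilon}\mu_\psi(F).$$
The right side tends to zero with $\epsilon$. The same argument applies to $\mathcal H_-$, so the theorem holds for $\Psi\in\mathcal H_{\rm ac}$.

For general $\Psi$, take a Lipschitz function $\eta$ with $1_{|u|\ge2\epsilon}\le\eta(u)\le1_{|u|>\epsilon}$. By Lemma 6, every weak limit point $B\geq0$ of $\eta(\hat x(t)/t)$ commutes with $\Pi_{\rm ac}$. Hence $\langle\Psi,B\Psi\rangle\ge\langle\Pi_{\rm ac}\Psi,B\Pi_{\rm ac}\Psi\rangle$, and the general case follows. ∎

## 6. Critical decay: proof of Theorem 3

By Corollary 2, it remains to show that states in $\mathcal H_{\rm sc}$ have velocity zero. We no longer assume $a_x\ne0$.

### Schur functions

For an arbitrary coin and $|z|<1$, define
$$f_x(z)=\langle l_x,(1-zU1_{\ge x})^{-1}r_x\rangle,\qquad\tilde f_x(z)=\langle r_x,(1-zU1_{<x})^{-1}l_x\rangle.$$
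A vector $u\in\overline{\operatorname{span}}\{r_j,l_j:j\ge x\}$ satisfies $(\mathrm E_j)$ for all $j\geq x$ exactly when $(1-zU1_{\ge x})u=R_xr_x$. So such solutions exist for every value of $R_x$, and they satisfy $L_x=f_xR_x$. Summing (8) gives $|f_x|\le1$, and $(\mathrm E_x)$ gives
$$f_x=\Phi_x(f_{x+1}),\qquad\Phi_x(f)=z\,\frac{b_x+z\Delta_xf}{1-zc_xf}.\tag{14}$$
Since $c_x=-\Delta_x\bar b_x$, the map $\Phi_x$ is an automorphism of the disc when $|z|=1$ and $a_x\ne0$. Symmetrically, $|\tilde f_x|\le1$, and square-summable solutions of $(\mathrm E_j)$, $j<x$, satisfy $R_x=\tilde f_xL_x$.

For $u=(1-zU)^{-1}r_x$, we therefore have $L_x=f_xR_x$ and $R_x-1=\tilde f_xL_x$. Arguing in the same way for $l_x$ gives Khrushchev's formula
$$\langle r_x,(1-zU)^{-1}r_x\rangle=\langle l_x,(1-zU)^{-1}l_x\rangle=\frac1{1-f_x\tilde f_x}.\tag{15}$$
Thus $r_x$ and $l_x$ have the same spectral measure $\mu_x=w_xm+\mu_x^{\rm s}$, where $\mu_x^{\rm s}$ is singular and
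$$w_x=2\operatorname{Re}\frac1{1-f_x\tilde f_x}-1\quad\text{at }z=e^{-i\theta}.$$

### The singular mass at a site

Now assume (4). Let $f^0,\tilde f^0,\mu^0,w^0$ be the corresponding objects for the constant coin $C_+$, which has entries $a,b,c,d$ and determinant $\Delta=e^{2i\vartheta}$. Put
$$\beta_j=\|C(j)-C_+\|,\qquad\varepsilon_x=\sum_{j\in\mathbb Z}\frac{\beta_j}{(1+|j-x|)^2}.$$
Then $\beta_x\le\varepsilon_x$ and $\varepsilon_{x\pm1}\le4\varepsilon_x$. Moreover,
$$\sum_{x\ge n}\varepsilon_x^2=O(1/n).\tag{16}$$
Indeed, Young's inequality and (4) control the terms with $j\ge n/2$. For $x\geq n$, the remaining terms contribute $O(1/x)$ to $\varepsilon_x$.

With $C_\sharp=C_+$, the right side of (5) is at most $(1+|k|)^3\varepsilon_x$. Summing power series and Fourier series, we get, for $0<y\le1$ and smooth $g$,
$$|f_x-f^0|+|\tilde f_x-\tilde f^0|\lesssim\varepsilon_xy^{-4},\qquad\int g\,d\mu_x=\int g\,d\mu^0+O_g(\varepsilon_x).\tag{17}$$

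Let $Z=\{\theta:|\cos(\theta-\vartheta)|=|a|\}$, a finite set.

**Lemma 13.** *Let $I$ be a proper open arc whose closure avoids $Z$ and is not all of $\mathbb T$. If $0\le g\in C_c^\infty(I)$, then for large $x$,*
$$\int g\,d\mu_x^{\rm s}\lesssim\varepsilon_x+1/x.$$

*Proof.* If $|\cos(\theta-\vartheta)|>|a|$ on $I$, then $\mu^0(I)=0$ and (17) suffices. So assume $|\cos(\theta-\vartheta)|<|a|$ on $\bar I$.

If $b=0$, then $f^0=0$. Otherwise, by (14), $f^0$ solves
$$zcf^2+(z^2\Delta-1)f+zb=0.$$
At $z=e^{-i\theta}$ with $\theta\in\bar I$, the roots have moduli
$$\frac{|\sin(\theta-\vartheta)|\pm\sqrt{\sin^2(\theta-\vartheta)-|b|^2}}{|b|}.$$
One is strictly below $1$ and the other strictly above. In both cases, therefore, $f^0$ continues holomorphically across the arc. Choose a neighbourhood $\mathcal N$ of the arc, symmetric under $z\mapsto1/\bar z$, and $\kappa<1$ such that $|f^0|\le\kappa<|z|$ on $\overline{\mathcal N}$. We apply Lemma 7 within $\mathcal N$. Put $h_x=f_x-f^0$.

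*Step 1: a lower bound for the absolutely continuous mass.* Define
$$H_x=\frac1{1-f^0\tilde f_x}+\frac{\tilde f_xh_x}{(1-f^0\tilde f_x)^2}.$$
These functions are uniformly bounded, and for a constant $K$,
$$\operatorname{Re}\frac1{1-f_x\tilde f_x}\ge\operatorname{Re}H_x-K|h_x|^2.$$
For $|h_x|\le(1-\kappa)/2$, this is Taylor's formula. For larger $|h_x|$, it holds because the left side is nonnegative and $H_x$ is bounded.

By (17), the bounded holomorphic function $H_x-(1-f^0\tilde f^0)^{-1}$ is $O(\varepsilon_xy^{-4})$. Lemma 7 gives
$$\int gw_x\,dm\ge\int gw^0\,dm-O(\varepsilon_x)-2K\int g|h_x|^2dm.$$
The measure $\mu^0$ is absolutely continuous on $I$, because $(1-f^0\tilde f^0)^{-1}$ is bounded near the arc. Subtracting from the second relation in (17), we obtain
$$\int g\,d\mu_x^{\rm s}\lesssim\varepsilon_x+\int g|h_x|^2dm.\tag{18}$$

*Step 2: a local sum rule.* We show that, for large $x$,
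$$\int g|h_x|^2dm\lesssim\sum_{j\ge x}\varepsilon_j^2.\tag{19}$$
It suffices to prove this, uniformly in $N$, with $C(j)$ replaced by $C_+$ for $j\ge N$. Indeed, this replacement can only decrease each $\varepsilon_j$. As $N\to\infty$, each Taylor coefficient of the resulting $f_x$ eventually equals the original one, so these bounded functions converge weakly in $L^2(m)$. The left side of (19) is weakly lower semicontinuous.

For the truncated coin, $f_N=f^0$. Also $a_x\ne0$ for large $x$, uniformly in $N$. Hence $|f_x|<1$ on the arc, by (14). Put
$$\pi_x=\Phi_x^{-1}(f^0)=\frac{f^0-zb_x}{z(z\Delta_x+c_xf^0)}.$$
This function is holomorphic on $\mathcal N$, and $\pi_x=f^0+O(\beta_x)$ there. In particular, $|\pi_x|\le(1+\kappa)/2$ for large $x$.

The function
$$D(f,p)=\log\frac{|1-\bar pf|^2}{(1-|f|^2)(1-|p|^2)}=-\log\Big(1-\Big|\frac{f-p}{1-\bar pf}\Big|^2\Big)$$
is invariant under disc automorphisms, and $D(f,p)\ge|f-p|^2/4$. On the arc, invariance and direct algebra give
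$$D(f_x,f^0)=D(f_{x+1},\pi_x)=D(f_{x+1},f^0)+D(f^0,\pi_x)+\log|1-Q_x|^2,$$
where
$$Q_x=\frac{(\overline{\pi_x}-\overline{f^0})\,h_{x+1}}{(1-\overline{f^0}f_{x+1})(1-\overline{\pi_x}f^0)}.$$
Here $D(f^0,\pi_x)=O(\beta_x^2)$ and $\log|1-Q_x|^2\le-2\operatorname{Re}Q_x+O(\beta_x^2)$.

Replace $\overline{\pi_x}$ and $\overline{f^0}$ by $\overline{\pi_x(1/\bar z)}$ and $\overline{f^0(1/\bar z)}$. This extends $Q_x$ to a bounded holomorphic function on $\mathcal N\cap\{|z|<1\}$. By (17), the extension is $O(\beta_x\varepsilon_{x+1}y^{-4})$. So Lemma 7 gives $\int gQ_x\,dm=O(\varepsilon_x^2)$, and therefore
$$\int gD(f_x,f^0)\,dm\le\int gD(f_{x+1},f^0)\,dm+O(\varepsilon_x^2).$$
Summing from $x$ to $N-1$ proves (19). The lemma follows from (16), (18) and (19). ∎

### Completion of the proof

Take $g$ as in Lemma 13 and a Lipschitz function $\eta\ge0$ with compact support in $(0,\infty)$. Set
$$B_t=g(U)^{1/2}\Pi_{\rm sc}\,\eta(\hat x(t)/t)\,\Pi_{\rm sc}\,g(U)^{1/2}.$$
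For some $\Lambda>1$, Lemma 13, (16) and the Cauchy–Schwarz inequality give
$$\operatorname{Tr}B_t\lesssim\sum_{t/\Lambda\le x\le\Lambda t}(\varepsilon_x+1/x)=O(1).$$
By Fatou's lemma and Lemma 6, every weak limit point $B$ of $B_t$ is a positive trace class operator that commutes with $U$. Its range lies in $\mathcal H_{\rm sc}$.

If $B\neq0$, an eigenspace for a positive eigenvalue of $B$ is finite-dimensional and $U$-invariant. It then contains an eigenvector of $U$, which is impossible in $\mathcal H_{\rm sc}$. Hence $B_t\to0$ weakly.

Since $Z$ is finite, the ranges of the operators $g(U)^{1/2}\Pi_{\rm sc}$ span a dense subspace of $\mathcal H_{\rm sc}$. Consequently $\|1_{[\epsilon t,2t]}U^t\psi\|\to0$ for all $\psi\in\mathcal H_{\rm sc}$ and $\epsilon>0$. The same holds on the left half-line. By locality, $\|1_{|\hat x|\ge\epsilon t}U^t\psi\|\to0$, and so $e^{i\xi\hat x(t)/t}\psi\to\psi$. ∎

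## 7. Sharpness: proof of Theorem 4

**A singular measure.** For $j\geq1$, put $k_j=2^{2^j}$ and $N_j=2^{k_j/2}$. Let $Y_0$ be uniform on $\{0,1\}$ and let $Y_j$ be binomial with parameters $(k_j,\frac12)$, all independent. Let $\varsigma$ be the law on $\mathbb T$ of
$$\pi Y_0+2\pi\sum_{j\ge1}Y_j/N_j.$$
Write $\hat\varsigma(k)=\int e^{ik\theta}d\varsigma$ and $\ell_j=2\pi\sum_{i>j}k_i/N_i$.

We have $|\hat\varsigma(k)|\le|\cos(\pi k/N_j)|^{k_j}$. Also $N_j\ell_j\to0$, and $N_j$ is divisible by $4$ and by all $N_i$ with $i\le j$. Therefore
$$|\hat\varsigma(k)|\le1/N_j\quad(N_j/4\le k\le3N_j/4),\qquad\hat\varsigma(N_j)\to1.\tag{20}$$

The support of $\varsigma$ is covered by $2\prod_{i\le j}(k_i+1)\le2k_j^2$ arcs of length $\ell_j$. If $\ell_j\le\delta<\ell_{j-1}$, then $\delta\lesssim N_j^{-1/2}$, so $k_j\lesssim\log(1/\delta)$. Thus, for small $\delta$, the support is covered by $O(\log^2(1/\delta))$ arcs of length $\delta$.

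**The coin.** Let $\mu=(m+\varsigma)/2$, and define a Schur function $f$ by
$$\frac1{1-zf(z)}=\int\frac{d\mu(\theta)}{1-ze^{i\theta}}.$$
Since $\mu$ is invariant under $\theta\mapsto\theta+\pi$, the function $f$ is odd. Its Schur parameters therefore have the form $0,b_1,0,b_2,\dots$. Each $|b_x|<1$ because $\mu$ has infinite support.

We use two classical facts [Si1, Chapters 1–3]. First, Schur parameters determine the function. Second, by Geronimus' theorem and the Szegő recursion,
$$\lambda_n:=\min\Big\{\int|P(e^{i\theta})|^2d\mu:\ \deg P\le2n,\ P(0)=1\Big\}=\prod_{x=1}^n(1-|b_x|^2).\tag{21}$$

Set $C(x)=I$ for $x<0$, $C(0)=\sigma$, and
$$C(x)=\begin{pmatrix}\sqrt{1-|b_x|^2}&b_x\\-\bar b_x&\sqrt{1-|b_x|^2}\end{pmatrix}\qquad(x\ge1).$$
Then (14) consists of two steps of the Schur algorithm, so $f_1=f$. Also $\tilde f_1=z$. By (15), the spectral measure of $r_1$ is $\mu$.

**Decay of the coin.** Since $\mu\ge m/2$, we have $\lambda_n\ge1/2$ for all $n$. By (21),
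$$\sum_{x>n}|b_x|^2\le\log(2\lambda_n).\tag{22}$$
Let $n$ be large and $\delta=2n^{-1}\log n$. Choose points $\zeta_1,\dots,\zeta_J$ on the unit circle, with $J=O(\log^2n)$, such that each $e^{i\theta}$ with $\theta\in\operatorname{supp}\varsigma$ is within $\delta$ of one of them. Put
$$F(\zeta)=\exp\Big(-4\log n\sum_{i=1}^J\frac\delta{1+\delta-\zeta\bar\zeta_i}\Big).$$
Each summand has positive real part for $|\zeta|<1+\delta$. The $i$-th summand has real part at least $1/4$ when $|\zeta|=1$ and $|\zeta-\zeta_i|\le\delta$. Hence $|F|\le1$ for $|\zeta|<1+\delta$, and $|F|\le1/n$ on the support of $\varsigma$. Also $F(0)\ge e^{-4J\delta\log n}$.

By Cauchy's estimates, the Taylor polynomial of $F$ of degree $2n$ differs from $F$ on the unit circle by at most $(1+\delta)^{-2n}/\delta\le1/n$. Divide this polynomial by $F(0)$ and use it in (21). This gives
$$2\lambda_n\le(1+O(1/n))\,e^{8J\delta\log n}.$$
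Since $\|C(x)-I\|\le2|b_x|$ for $x\geq1$, (22) yields
$$\sum_{|x|\ge n}\|C(x)-I\|^2=O(n^{-1}\log^4n).$$

**No limit law.** Take $\Psi=r_1$. At the times $t=N_j$, (20) gives
$$\mathbb P(X_t=1)\ge|\langle r_1,U^tr_1\rangle|^2=\tfrac14|\hat\varsigma(N_j)|^2\to\tfrac14.$$
A limit law of $X_t/t$ would therefore have an atom at $0$.

Now take $t=N_j/2$ and $n=N_j/4$. The $2n$ vectors $U^kr_1$ with $-n\le k<n$ lie in $\mathcal V_n$. Since $\mu\ge m/2$,
$$\Big\|\sum_k u_kU^kr_1\Big\|^2\ge\frac12\sum_k|u_k|^2,$$
so they form a basis of $\mathcal V_n$. For a unit vector $u=\sum_k u_kU^kr_1\in\mathcal V_n$, (20) gives
$$|\langle u,U^tr_1\rangle|^2\le2\sum_{k=-n}^{n-1}\tfrac14|\hat\varsigma(t-k)|^2\le\frac1{4N_j}.$$
So the projection of $U^tr_1\in\mathcal K$ onto $\mathcal V_n$ tends to zero. Hence $\mathbb P(X_t<t/2)\to0$ along these times, and a limit law would be supported in $[1/2,\infty)$. This contradicts the atom at $0$. ∎
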